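# Sharp Accuracy of the Central-Wishart Approximation, and an Equivalent Single-Stream Channel, for MIMO Zero-Forcing under Rician Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analyses of MIMO zero-forcing (ZF) under Rician fading often replace the noncentral-Wishart Gramian of the channel with a *virtual* central-Wishart matrix of equal mean. This gives the ZF signal-to-noise ratio (SNR) a virtual Gamma distribution. A mean–correlation condition is known to make that distribution exact. We determine the error when the condition fails, up to absolute constant factors, for all antenna numbers, all transmit correlations, and mean matrices of any rank. The largest outage-probability error and the total variation error both have order $\min\{1,\Delta\}$, where $\Delta$ is explicit once one scalar equation is solved. For the entire Gramian, the total variation error has order $\min\{1,\operatorname{tr}B^2\}$, where $B$ is the line-of-sight share of the mean Gramian. These results show that the approximation can fail badly in large arrays, so we also give a replacement. The ZF SNR is close to the SNR of a single Rician stream with explicit effective power and $K$-factor. The outage error of this replacement has a nonasymptotic bound that decays as the inverse square root of an effective number of receive antennas.

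## I. Introduction

### A. Background, Motivation, Scope, and Main Assumptions

ZF is among the simplest receivers for spatial multiplexing. For an $N_R\times N_T$ channel matrix $H$, the SNR of a stream is a scalar Schur complement (SC) in the Gramian $W=H^HH$. Under Rayleigh fading, $W$ is central Wishart and this SNR is Gamma distributed with shape $N=N_R-N_T+1$ [2]. A line-of-sight (LoS) component makes $W$ noncentral, and this simple description is lost.

The usual remedy, due to Steyn and Roux [3], substitutes the central Wishart matrix with the same mean. It underlies many Rician ZF analyses; see [4], its references, and the massive-MIMO study [5]. One needs to know when the substitution can be trusted, and what to use otherwise.

We study both questions in the model of [1]. The channel is Gaussian, with an arbitrary mean and independent rows of common covariance, and is known at the receiver.

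### B. Previous Work on the Approximation

Simulations in [4] found the approximation poor for a full-rank mean and erratic for a rank-one mean. Siriteanu, Takemura, Kuriki, Richards, and Shin [1] then found the mean–correlation condition under which the actual and virtual SCs have the same distribution. That condition is an equality, and it says nothing about the size of the error elsewhere. Exact series for the SNR distribution have been published for rank-one means [6]–[8].

Large-system theory provides deterministic equivalents for resolvents of noncentered matrices [9], [10], and a central limit theorem for the MMSE SINR of centered channels [11]. These works keep a positive regularization, whereas ZF has none. Stein's method was recently developed for the Wishart distribution [12] and for Satterthwaite's Gamma approximation [13].

Sharp total variation results are known for the related problem of comparing Haar and Gaussian entries [14]–[16]. Indeed, the limit of Theorem 1 below for a nonfading intended stream and Rayleigh interferers is a complex version of the Diaconis–Freedman estimate [14]. We know of no two-sided error bound for the Steyn–Roux approximation.

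### C. Goals and Approach

We seek bounds whose constants depend on nothing, so that they cover small, tall, and square arrays at every $K$-factor.

For the SNR, we find the density of a random vector orthogonal to the interferers. It leads to a contour integral, which we estimate uniformly around its saddle point. Such inversion is a standard device for Bingham distributions [17], and double integrals of the same type occur for random matrices with an external source [18].

For the Gramian, we expand the likelihood ratio in Hermite polynomials. We bound its coefficients through Jucys's identity [19], by a recursion in the spirit of [20].

### D. Contributions

First, Theorem 1 gives the order of the error of the virtual Gamma distribution for every channel. The error is the sum of a scale error and a shape error. The scale error can be removed. The shape error cannot be removed by rescaling once the effective number of receive antennas exceeds an absolute constant.

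Second, Theorem 2 corrects both errors with a closed-form distribution. It remains accurate in large arrays where the virtual distribution fails.

Third, Theorem 3 gives the order of the error for the whole Gramian, and thus a bound for every receiver whose performance depends on $W$. This order does not depend on $N_R$.

### E. Notation

We write $n=N_R$. The letters $c,C$ denote positive absolute constants, which may change between occurrences. Constants in $O(\cdot)$ are also absolute, and $x\asymp y$ means $cy\le x\le Cy$.

The Kolmogorov distance $d_K$ is the largest difference between two distribution functions, i.e., between two outage probabilities. The total variation distance is $d_{TV}\ge d_K$. The Gamma distribution $\mathcal G(N,\Sigma)$ has density
$$f_x(\Sigma)=\frac{x^{N-1}e^{-x/\Sigma}}{(N-1)!\,\Sigma^N}.$$
Finally, $(N)_k$ is the rising factorial, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\mathrm i$ is the imaginary unit.

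### F. Paper Outline

Section II defines the model and the parameters. Section III represents the SNR distribution as a contour integral. Sections IV–VI give the three theorems, and Section VII applies them to standard fading cases. Longer proofs are in the appendices.

## II. Channel Model and Accuracy Parameters

### A. Actual and Virtual Channels

Let $2\le N_T\le n$ and
$$H=H_d+ZR^{1/2},$$
where $Z$ has independent $\mathcal{CN}(0,1)$ entries, $R\succ0$, and $H_d$ has rank $r$. In the notation of [1], $R=R_T/(K+1)$.

Partition $H=(h_1\;H_2)$, and partition $H_d$ and $R$ accordingly. Let $Q$ project onto the null space of $H_2^H$; it has rank $N$. At transmit SNR $\Gamma_s$, the ZF SNR of Stream 1 is $\Gamma_s\gamma$, where
$$\gamma=1/[W^{-1}]_{11}=h_1^HQh_1 .$$
The virtual Gramian $\widehat W$ is central Wishart with $n$ degrees of freedom and scale $\widehat R=R+H_d^HH_d/n$. Its scalar SC is $\widehat\gamma$.

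Define
$$\sigma=1/[R^{-1}]_{11},\qquad \mu=h_{d,1}-H_{d,2}R_{22}^{-1}R_{21},\qquad \Omega=H_{d,2}R_{22}^{-1}H_{d,2}^H .$$
The condition of [1] is $\mu=0$. Regressing $h_1$ on $H_2$ gives
$$\gamma=\|Q(\mu+\sqrt\sigma\,g)\|^2,\qquad g\sim\mathcal{CN}(0,I_n)\text{ independent of }Q. \tag{1}$$
We rotate the receive basis so that $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_n)$ with $\omega_1=0$. At least $\max\{N,n-r\}$ of the $\omega_i$ vanish.

### B. Effective Antenna Numbers and Error Parameters

Consider the function
$$\Sigma(z)=\frac1{[(R+z^{-1}H_d^HH_d)^{-1}]_{11}}=\sigma+\sum_{i}\frac{|\mu_i|^2}{z+\omega_i}. \tag{2}$$
For $z>0$, both expressions equal $\sigma+\min_y\{\|y\|^2+\|\mu-H_{d,2}R_{22}^{-1/2}y\|^2/z\}$. By [2], $\widehat\gamma\sim\mathcal G(N,\Sigma(n))$.

Let $a$ be the positive root of
$$\sum_{i=1}^n\frac1{a+\omega_i}=1. \tag{3}$$
This is a zero-regularization form of the fixed-point equations in [9]. Put
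$$\theta_i=\frac a{a+\omega_i},\qquad \nu=\sum_i\theta_i^2,\qquad \Sigma_a=\Sigma(a),\qquad b=-\frac{a\,\Sigma'(a)}{\Sigma_a}.$$
Then $\sum_i\theta_i=a$ and $\max\{N,n-r\}\le\nu\le a\le n$. We regard $\nu$ as the effective number of receive antennas left free by the LoS components of the interferers.

The error parameters are
$$\beta=\frac{\Sigma_a}{\Sigma(n)}-1,\qquad \kappa=\frac{Nb^2}{\nu},\qquad \Delta=\sqrt N\,\beta+\kappa . \tag{4}$$
We also write $\tau=\sqrt\kappa$.

With $\varpi_i=|\mu_i|^2/((a+\omega_i)\Sigma_a)$, we have $\sum_i\varpi_i=1-\sigma/\Sigma_a$ and $b=\sum_i\varpi_i\theta_i$. Hence $0\le b<1$ and $0\le\kappa<1$, and $\Delta=0$ exactly when $\mu=0$. Since $\beta/(1+\beta)=\sum_i\varpi_i(n-a)/(n+\omega_i)$,
$$\frac{n-a}{n}\,b\le\frac{\beta}{1+\beta}\le\frac{n-a}{a}\,b. \tag{5}$$

## III. Contour Integral for the Scalar Schur Complement

### A. Distribution of a Vector Orthogonal to the Interferers

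Let $P(z)=\prod_i(z+\omega_i)$, $C_z=(zI+\Omega)^{-1}$, and $J=\int_0^\infty e^{-s}P(s)C_s\,ds$.

**Lemma 1.** Given $Q$, draw $u$ uniformly from the unit sphere in the range of $Q$. Relative to the uniform probability measure on the unit sphere of $\mathbb C^n$, the density of $u$ is
$$e^{-u^H\Omega u}\,u^HJu/(n-1)!. \tag{6}$$

*Proof.* Let $m=N_T-1$ and $X=H_2R_{22}^{-1/2}$. The entries of $X$ are independent with unit variance, and its mean $M$ satisfies $MM^H=\Omega$.

Suppose first that $M=0$. The polar factor of $X$ and the vector $u$ form a Haar frame independent of $X^HX$. The Wishart density with $n$ degrees of freedom is proportional to the determinant times the density with $n-1$ degrees. Thus $u$ is uniform. Given $u$, the law of $X$ is that of a standard Gaussian matrix $Z'$ with columns in $u^\perp$, reweighted by $\det(Z'^HZ')$.

For general $M$, multiply by the likelihood ratio $\exp(2\operatorname{Re}\operatorname{tr}M^HX-\|M\|^2)$ and average given $u$. With $M'=(I-uu^H)M$, the density of $u$ is
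$$e^{-u^H\Omega u}\;\frac{\mathbb E\det[(M'+Z')^H(M'+Z')]}{\mathbb E\det(Z'^HZ')}.$$
Let $e_k$ be the elementary symmetric functions of the eigenvalues of $M'M'^H$, which is the compression of $\Omega$ to $u^\perp$. By the Cauchy–Binet formula and orthogonality of distinct Gaussian minors, the numerator is
$$\sum_k\binom{n-1-k}{m-k}(m-k)!\,e_k=\sum_k\frac{(n-1-k)!}{(N-1)!}\,e_k$$
(see also [21]). The denominator is the term $k=0$.

Finally, Cramer's rule gives $\sum_ks^{n-1-k}e_k=P(s)\,u^HC_su$. Integrating against $e^{-s}$ proves (6). ∎

### B. Distribution of the SNR

Let $\lambda=\mu^HQ\mu$, which is bounded. For a function $F$ analytic near $\sigma$, define
$$\mathcal L[F]=\sum_{k\ge0}\frac{\mathbb E\lambda^k}{k!\,(N)_k}F^{(k)}(\sigma).$$
By (1), the characteristic function of $\gamma$ given $Q$ is $(1-\mathrm it\sigma)^{-N}\exp\{\mathrm it\lambda/(1-\mathrm it\sigma)\}$. Expanding it in $\lambda$, and likewise expanding the conditional density, gives
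$$\mathbb Ee^{\mathrm it\gamma}=\mathcal L[(1-\mathrm it\Sigma)^{-N}],\qquad p(x)=\mathcal L[f_x],\qquad \overline\Sigma:=\mathbb E\gamma/N=\mathcal L[\Sigma], \tag{7}$$
where $p$ is the density of $\gamma$.

**Lemma 2.** On any sufficiently large circle,
$$\mathcal L[F]=\frac1{2\pi\mathrm i}\oint\frac{e^z}{P(z)}\Big\{F(\Sigma(z))\operatorname{tr}(JC_z)+F'(\Sigma(z))\,\mu^HC_zJC_z\mu\Big\}dz. \tag{8}$$

*Proof.* Uniformity of $u$ given $Q$ yields
$$\mathbb E|u^H\mu|^{2k}=k!\,\mathbb E\lambda^k/(N)_k=k!\,\mathcal L[(\Sigma-\sigma)^k]. \tag{9}$$
Let $\phi(v)=|v^H\mu|^{2k}v^HJv$. For $z>0$, evaluate $\pi^{-n}\int_{\mathbb C^n}\phi(v)e^{-v^H(zI+\Omega)v}dv$ in polar coordinates and by Wick's formula:
$$\int_0^\infty\frac{e^{-z\rho}\rho^{n+k}}{(n-1)!}\,\mathbb E_{\rm unif}\big[\phi(u)e^{-\rho u^H\Omega u}\big]d\rho=\frac{k!}{P(z)}\Big\{(\mu^HC_z\mu)^k\operatorname{tr}(JC_z)+k(\mu^HC_z\mu)^{k-1}\mu^HC_zJC_z\mu\Big\}.$$
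The right side is rational. Inverting the Laplace transform at $\rho=1$ and using (6) and (9) proves (8) for $F=(\Sigma-\sigma)^k$. Since $\Sigma(z)\to\sigma$ at infinity, the Taylor series of $F$ converges uniformly on a large circle. ∎

### C. Centering at the Saddle Point

Put $z=a(1+w)$, $h(w)=w-\log(1+w)$, and $\Phi(w)=\sum_ih(\theta_iw)$. By (3), $e^z/P(z)=e^{\Phi(w)}e^a/P(a)$. From now on, regard $F$ as a function of $\delta=\Sigma/\Sigma_a-1$. Then (8) reads
$$\mathcal L[F]=\frac1{2\pi\mathrm i}\oint e^{\Phi(w)}\big\{F(\delta(w))A_0(w)+F'(\delta(w))A_1(w)\big\}dw, \tag{10}$$
where
$$\delta(w)=-\sum_i\frac{\varpi_i\theta_iw}{1+\theta_iw},\qquad A_0(w)=\sum_i\frac{\ell_i\theta_i^2}{1+\theta_iw},\qquad A_1(w)=\sum_i\frac{\varpi_i\ell_i\theta_i^2}{(1+\theta_iw)^2}.$$
The constants $\ell_i$, and the constants $\ell_{ij}$ needed later for $i\ne j$, satisfy
$$\ell_i=\int_{-1}^\infty\frac{e^{-\Phi(y)}dy}{1+\theta_iy}\asymp\nu^{-1/2},\qquad \ell_{ij}=\int_{-1}^\infty\frac{e^{-\Phi(y)}dy}{(1+\theta_iy)(1+\theta_jy)}\asymp\nu^{-1/2}. \tag{11}$$

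To verify (11), note that $\theta^2h(y)\le h(\theta y)\le\theta^2y^2/2$ for $y\ge0$ and $0\le\theta\le1$. Thus the integrals over $y\ge0$ have order $\nu^{-1/2}$. For $-1<y<0$, we have $e^{-h(\theta y)}/(1+\theta y)\le e$ and $h(\theta y)\ge\theta^2y^2/2$. There the integrands are at most $e^3e^{-\nu y^2/2}$.

We shall move the contour either to the rays $\arg w=\pm2\pi/3$ or to the imaginary axis. On both, $|1+\theta w|\ge\sqrt3/2$ for all $\theta\ge0$. Consequently,
$$\begin{aligned}&|\delta(w)|\le Cb|w|,&&\delta(w)=-bw+O(b|w|^2),&&\Phi(w)=\tfrac12\nu w^2+O(\nu|w|^3),\\&|A_0(w)|\le C\sqrt\nu,&&A_0(w)=A_0(0)+O(\sqrt\nu\,|w|),&&|A_1(w)|\le Cb/\sqrt\nu.\end{aligned} \tag{12}$$

## IV. Accuracy of the Virtual Gamma Distribution

### A. Expansion Around $\mathcal G(N,\Sigma_a)$

Let $m_k=\mathcal L[\delta^k]$, so that $\overline\Sigma=\Sigma_a(1+m_1)$. For $x>0$, put
$$t=x/\Sigma_a,\qquad U=1+|t-N|/\sqrt N,\qquad G_1=t-N,\qquad G_2=(t-N)^2-2t+N.$$

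**Lemma 3.** We have $m_1=O(b/\nu)$ and $m_2=-(b^2/\nu)(1+O(\nu^{-1/2}))$. There is an absolute constant $c_0>0$ such that, whenever $\tau U\le c_0$,
$$p(x)/f_x(\Sigma_a)=1+m_1G_1+\tfrac12m_2G_2+O\big((\tau U)^3\big). \tag{13}$$

*Proof.* See Appendix A. ∎

**Lemma 4.** We have
$$\overline\Sigma-\Sigma(n)\asymp\Sigma_a-\Sigma(n). \tag{14}$$
Moreover, for an absolute constant $\nu_0$, at least one of the following holds:

- (A) $m_1^2-m_2\ge cb^2/\nu$;
- (B) $\nu<\nu_0$ and $\beta\ge cb$.

*Proof.* See Appendix B. ∎

### B. Order of the Error

**Theorem 1.** For all $2\le N_T\le N_R$, all $H_d$, and all $R\succ0$,
$$d_K(\gamma,\widehat\gamma)\asymp d_{TV}(\gamma,\widehat\gamma)\asymp\min\{1,\Delta\}. \tag{15}$$
Correcting the scale gives
$$d_{TV}\big(\gamma,\mathcal G(N,\overline\Sigma)\big)\le C\kappa,\qquad d_{TV}\big(\gamma,\mathcal G(N,\Sigma_a)\big)\le CNb/\nu. \tag{16}$$
If $\nu\ge\nu_0$, then $d_K(\gamma,\mathcal G(N,\Sigma))\ge c\kappa$ for every $\Sigma>0$.

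*Proof.* The upper bounds are trivial unless their right sides are small. We treat small parameters first, and extend the lower bounds in Step 4.

*Step 1: expansion in $L^1$.* The functions $\phi_k=f_x(\Sigma_a)G_k$, $k=1,2$, are the first two derivatives of $f_x(\Sigma_a(1+\delta))$ at $\delta=0$. They integrate to zero. For $k\le3$ and $|\delta|\le1/2$, the $k$th derivative has $L^1$ norm at most $CN^{k/2}$.

Each moment of $U$ under $\mathcal G(N,\Sigma_a)$ is bounded uniformly in $N$. Hence, in
$$p=f(\Sigma_a)+m_1\phi_1+\tfrac12m_2\phi_2+\text{remainder},$$
the remainder has $L^1$ norm $O(\tau^3)$ on $\{\tau U\le c_0\}$, by (13). On the complement, the three explicit terms have $L^1$ norm $O(\tau^3)$, by Markov's inequality. So does $p$, because $p$ and the explicit sum both integrate to one. Thus the remainder is $O(\tau^3)$ in $L^1(0,\infty)$.

*Step 2: comparison with a nearby Gamma distribution.* For $\Sigma=\Sigma_a(1+\delta)$, put
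$$D=\sqrt N\,|\delta-m_1|,\qquad V=N|m_1^2-m_2|\le C\kappa .$$
Suppose $D,\kappa\le c_1$, with $c_1$ small. Since $\sqrt N|\delta|\le D+C\tau$, Taylor's formula gives, in $L^1$,
$$p-f(\Sigma)=(m_1-\delta)\phi_1+\tfrac12(m_2-m_1^2)\phi_2+O(D^2+D\tau+\tau^3).$$
The integrals of $\phi_1$ and $\phi_2$ over $(0,x)$ are $-tf_t(1)$ and $tf_t(1)(N+1-t)$. Evaluate them at $t=N+1$ and at $t=N+1+\sqrt N$, where $tf_t(1)\asymp\sqrt N$. For small enough $c_1$, this yields
$$c(D+V)-C\kappa^{3/2}\le d_K\big(\gamma,\mathcal G(N,\Sigma)\big)\le d_{TV}\big(\gamma,\mathcal G(N,\Sigma)\big)\le C(D+\kappa). \tag{17}$$

*Step 3: choices of scale.* Taking $\delta=m_1$ and $\delta=0$ proves (16).

Next take $\Sigma=\Sigma(n)$, with $\Delta$ small. Then $D\asymp\sqrt N\beta$ by (14). Under (A), $V\ge c\kappa$. Under (B), $\kappa\le b^2\le C\beta^2\le CD$. In both cases $D+V\ge c\Delta$, and (17) gives (15).

For the last assertion, (A) holds, so (17) suffices when $D\le c_1$ and $\kappa$ is small. If $D>c_1$, choose $\Sigma'$ between $\overline\Sigma$ and $\Sigma$ with $D=c_1$. Gamma distribution functions are monotone in the scale, so
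$$d_K\big(\mathcal G(N,\overline\Sigma),\mathcal G(N,\Sigma)\big)\ge d_K\big(\mathcal G(N,\overline\Sigma),\mathcal G(N,\Sigma')\big)\ge cc_1-C\kappa .$$
Together with (16), this bounds $d_K(\gamma,\mathcal G(N,\Sigma))$ below by a constant when $\kappa$ is small.

*Step 4: parameters that are not small.* Consider the Markov kernel that sends $x$ to $\|y+\sqrt\eta\,g\|^2$, where $\|y\|^2=x$ and $g\sim\mathcal{CN}(0,I_N)$. It is stochastically increasing in $x$, so it cannot increase $d_K$. It maps $\mathcal G(N,\Sigma)$ to $\mathcal G(N,\Sigma+\eta)$. By (1), its effect on $\gamma$ is to replace $\sigma$ by $\sigma+\eta$.

This replacement leaves $a$ and $\nu$ unchanged, while $\Delta$ and $\kappa$ tend continuously to zero as $\eta\to\infty$. Choose $\eta$ so that the relevant parameter equals a small absolute constant, and apply Step 3. ∎

**Remark 1.** The first distribution-level correction in (16) needs the mean SNR, but the second is explicit: replace $N_R$ by $a$ in $\widehat R$. Its error is at most $CN/(N_R-r)$ whenever $r<N_R$, for every $K$-factor and correlation.

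### C. Relative Error of the Average Error Probability

Let $P_e$ and $\widehat P_e$ be the actual and virtual average error probabilities for $M$-PSK.

**Corollary 1.** Put $\Delta_\infty=N(\beta+\kappa)$. If $\Delta_\infty\le c$, then $1-\lim_{\Gamma_s\to\infty}P_e/\widehat P_e\asymp\Delta_\infty$.

*Proof.* The function $p(x)/x^{N-1}$ is bounded and continuous up to $x=0$. Hence the limit equals $\lim_{x\to0}p(x)/f_x(\Sigma(n))$. Apply (13) as $t\to0$, and note that $|m_1|\le C\beta$ by (14). One minus the limit equals
$$N\,\frac{\overline\Sigma-\Sigma(n)}{\Sigma_a}+\frac{N(N+1)}2\,(m_1^2-m_2)+O(\Delta_\infty^{3/2}).$$
The first term has order $N\beta$. Under (A), the second is nonnegative and has order $N\kappa$. Under (B), both it and $N\kappa$ are $O(\Delta_\infty^2)$. ∎

## V. Equivalent Single-Stream Rician Channel

The shape error $\kappa$ is of order one whenever $N$ is comparable to $\nu$ and $b$ is not small. One must then leave the Gamma family of shape $N$.

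Let $\gamma_{\rm eq}$ be the maximal-ratio-combining SNR of one stream over $N$ independent Rician branches, each with power $\Sigma_a$ and $K$-factor
$$K_{\rm eq}=\frac{\tau}{1-\tau},\qquad \tau=b\sqrt{N/\nu}.$$
Thus $\gamma_{\rm eq}=\|y\|^2$, where $y\in\mathbb C^N$ is Gaussian with covariance $(1-\tau)\Sigma_aI$ and $\|\mathbb Ey\|^2=N\tau\Sigma_a$. In terms of the generalized Marcum function,
$$\Pr(\gamma_{\rm eq}>x)=\mathrm Q_N\Big(\sqrt{2NK_{\rm eq}},\ \sqrt{2(1+K_{\rm eq})\,x/\Sigma_a}\Big).$$

**Theorem 2.** For all $2\le N_T\le N_R$, all $H_d$, and all $R\succ0$,
$$d_K(\gamma,\gamma_{\rm eq})\le\frac{C}{\sqrt{(1-\kappa)^3\,\nu}} .$$

*Proof.* See Appendix C. ∎

**Remark 2.** We have $\nu\ge\max\{N,N_R-r\}$ and $\kappa\le\min\{b^2,N/\nu\}$. Suppose that $N_T/N_R$ stays inside a compact subset of $(0,1)$. Then the error is $O(N_R^{-1/2})$ in either of two situations:

- $b$ stays bounded away from one, with any rank;
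- $r\le N_T/2$, with any $K$-factor.

The implied constant here depends only on the stated margins.

## VI. Accuracy of the Virtual Gramian

The LoS share of $\mathbb EW$ is the matrix
$$B=\widehat R^{-1/2}\,(H_d^HH_d/n)\,\widehat R^{-1/2},\qquad 0\preceq B\prec I.$$

**Theorem 3.** For all $N_T\le N_R$, all $H_d$, and all $R\succ0$,
$$d_{TV}(W,\widehat W)\asymp\min\{1,\operatorname{tr}B^2\}.$$

*Proof.* See Appendix D. ∎

**Remark 3.** The upper bound applies to every event determined by $W$, including joint outage of several streams under ZF, MMSE, or successive cancellation. It also applies to the matrix SCs of [1]. The lower bound shows that adding receive antennas at fixed $B$ never makes the approximation of $W$ accurate.

## VII. Fading Cases and Explanation of Previous Observations

Table I follows from (2)–(5). Rows 4 and 5 take $R=I/(K+1)$. In Row 4, $H_d$ has rank one and all its entries have squared modulus $K/(K+1)$. In Row 5, $H_d^HH_d=\frac{K}{K+1}nI$.

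**Table I. The error parameter $\Delta$ by fading type**

| Row | Fading type | Error parameter |
|---|---|---|
| 1 | Condition $\mu=0$ of [1] | $\Delta=0$ |
| 2 | Rician stream, Rayleigh interferers | $\Delta=Nb^2/n$, with $b=\lVert h_{d,1}\rVert^2/(n\sigma+\lVert h_{d,1}\rVert^2)$ |
| 3 | Any mean with $r\le n/2$ | $\Delta\asymp\big(\sqrt N(n-a)b+Nb^2\big)/n$, with $n-a\le r$ |
| 4 | Rank-one equal-gain LoS | $b\le1/N_T$, so $\Delta\le C\big(N_T^{-2}+N_T^{-1}n^{-1/2}\big)$ |
| 5 | Orthogonal LoS | $\Delta\ge\sqrt N\,\frac{N_T-1}{n}\big(\frac K{K+1}\big)^2$ |

### A. Rank-One LoS

Rows 2 and 4 both have $r=1$. Yet $b$ approaches one with strong LoS in Row 2, and is at most $1/N_T$ in Row 4. This accounts for the erratic rank-one accuracy reported in [1], [4]: the error is governed by $b$, which the rank does not determine.

In Row 4, $\operatorname{tr}B^2=(KN_T/(1+KN_T))^2$. For large $N_T$ and fixed $K>0$, the virtual SNR distribution is therefore accurate although the virtual Gramian is not.

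### B. Full-Rank LoS

In Row 5, fix $K>0$ and $N_T/n\in(0,1)$. Then $\Delta$ grows like $\sqrt n$, so the virtual outage probability retains an error bounded away from zero. Since $b\le nK/(N+nK)$, the error in Theorem 2 decays like $n^{-1/2}$.

For a square array with fixed $0<K<1$, equation (3) gives $a/n\to1-K$, and $\nu$ grows linearly in $n$. By (16), the SNR becomes exponential with mean $1/(1-K^2)$. The virtual model predicts mean $1$.

## VIII. Summary and Conclusions

We have found the order of the error of the Steyn–Roux approximation, for the ZF SNR and for the Gramian, throughout transmit-correlated Rician fading. The condition of [1] is the zero set of the error parameter $\Delta$. Where $\Delta$ is large, a single-stream Rician channel with explicit parameters provides a replacement with a proven error bound.

Three limitations remain. The absolute constants have not been optimized. For matrix SCs of sizes strictly between $1$ and $N_T$, our theorems give lower and upper bounds that need not match. Theorem 2 is uninformative when $(1-\kappa)^3\nu$ is bounded.

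## Appendix A. Proof of Lemma 3

Let
$$G(\delta)=\frac{f_x(\Sigma_a(1+\delta))}{f_x(\Sigma_a)}=(1+\epsilon)^Ne^{-\epsilon t},\qquad 1+\epsilon=\frac1{1+\delta}.$$
Then $G'(0)=G_1$ and $G''(0)=G_2$. The zeros and poles of $\Sigma(z)$ lie in $(-\infty,0]$, and $\Sigma(z)\to\sigma>0$ at infinity. For $F=G$, or for polynomial $F$, we may therefore move the contour in (10) to the rays $\arg w=\pm2\pi/3$. Put $y=\sqrt\nu\,|w|$.

### A. Decay on the Rays

Direct calculation gives
$$\operatorname{Re}h(\rho e^{\pm2\pi\mathrm i/3})=-\frac12\int_0^\rho\frac{v(1+v)}{1-v+v^2}\,dv\le-\frac{h(\rho)}2 .$$
Also $h(\theta\rho)\ge\theta^2h(\rho)\ge\theta^2\min\{\rho,\rho^2\}/4$. Hence
$$|e^{\Phi(w)}|\le e^{-\nu\min\{|w|,|w|^2\}/8}\le Ce^{-y/8}. \tag{18}$$
The same bound holds for $e^{\nu w^2/2}$. By (12), the two exponentials differ by at most $C\nu^{-1/2}y^3e^{-y/8}$.

In (10) with $F=\delta^k$, $k=0,1,2$, replace $\delta$, $A_0$, and $\Phi$ by their leading terms. This gives
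$$m_k=\frac{A_0(0)}{2\pi\mathrm i}\int(-bw)^ke^{\nu w^2/2}\,dw+O\big(b^k\nu^{-(k+1)/2}\big).$$
The main term vanishes for $k=1$. For $k=2$, integration by parts shows that it is $-b^2/\nu$ times the main term for $k=0$. Since $m_0=1$, the estimates for $m_1$ and $m_2$ follow.

### B. The Remainder

Diagonalizing $R^{-1/2}H_d^HH_dR^{-1/2}$ in (2) gives $1/\Sigma(z)=\sum_jc_jz/(z+s_j)$, with $c_j,s_j\ge0$. Therefore
$$\epsilon(w)=\sum_j\frac{b_jw}{1+aw/(a+s_j)},\qquad b_j\ge0,\qquad \sum_jb_j=\epsilon'(0)=b.$$
On the rays, both $\sqrt N|\epsilon|$ and $\sqrt N|\delta|$ are thus at most $C\tau y$.

For any complex $\epsilon$,
$$|G|\le\exp\big\{2N\min(|\epsilon|,|\epsilon|^2)+|\epsilon|\,|t-N|\big\}. \tag{19}$$
Since $Nb\le\tau\nu$, the exponent on the rays is at most $C\tau\nu\min\{|w|,|w|^2\}+C\tau Uy$. For small $c_0$, (18) then gives $|e^\Phi G|\le Ce^{-y/32}$. Moreover,
$$|G'|=|G|\,|1+\epsilon|\,|(t-N)(1+\epsilon)+N\epsilon|\le C\sqrt N\,U(1+y)^2|G|.$$

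Let $E(\delta)=G(\delta)-1-G_1\delta-G_2\delta^2/2$. We claim that, on the rays,
$$|e^\Phi E|\le C(\tau U)^3(1+y)^5e^{-y/32},\qquad |e^\Phi E'|\le C\sqrt N\,U(\tau U)^2(1+y)^4e^{-y/32}.$$
By (19), $G$ is bounded by an absolute constant on the disc $|\delta|\le1/(2\sqrt NU)$. Cauchy's estimates prove the claim where $|\delta(w)|\le1/(4\sqrt NU)$. Elsewhere $C\tau Uy\ge1$, and the claim follows by bounding each term of $E$ and $E'$ separately.

Insert these bounds and (12) into (10). Since $\sqrt Nb/\nu\le\tau$, we obtain $\mathcal L[E]=O((\tau U)^3)$, which is (13). ∎

## Appendix B. Proof of Lemma 4

### A. The Mean

Put $g_i=\mathbb E|u_i|^2$. The density (6) is invariant under coordinate phase rotations, so (9) gives $\overline\Sigma=\sigma+\sum_i|\mu_i|^2g_i$. By (2), it suffices to prove
$$(n+\omega_i)g_i-1\asymp\frac{n-a}{a+\omega_i}. \tag{20}$$

Define
$$\langle\phi\rangle=\frac1{2\pi\mathrm i}\oint\int_0^\infty e^{z-s}\frac{P(s)}{P(z)}\,\phi\,ds\,dz,\qquad T=\operatorname{tr}(C_sC_z),\qquad Y_i=\frac{T}{z+\omega_i}+\frac1{(s+\omega_i)(z+\omega_i)^2}.$$
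Lemma 2 gives $\langle T\rangle=1$ and $\langle Y_i\rangle=g_i$.

Applying $\partial_s+\partial_z$ to the weight $e^{z-s}P(s)/P(z)$ multiplies it by $(z-s)T$. As $P(0)=0$, integration by parts yields
$$\Big\langle\frac{(z-s)T}{z+\omega_i}\Big\rangle=\Big\langle\frac1{(z+\omega_i)^2}\Big\rangle .$$
Thus $\langle(s+\omega_i)Y_i\rangle=\langle T\rangle=1$, and the left side of (20) equals $\langle(n-s)Y_i\rangle$.

Another integration by parts gives
$$\int_0^\infty(n-s)\frac{e^{-s}P(s)}{s+\omega_l}\,ds=\sum_{j\ne l}\omega_j\int_0^\infty\frac{e^{-s}P(s)\,ds}{(s+\omega_l)(s+\omega_j)} .$$
In the variables of Section III-C, we obtain a sum of nonnegative terms:
$$(n+\omega_i)g_i-1=\frac{\theta_i}a\sum_l(1+1_{l=i})\,\theta_l^2\,q_{il}\sum_{j\ne l}(1-\theta_j)\,\ell_{lj}, \tag{21}$$
where
$$q_{il}=\frac1{2\pi\mathrm i}\oint\frac{e^{\Phi(w)}\,dw}{(1+\theta_iw)(1+\theta_lw)}.$$

By Laplace inversion, $q_{il}$ is the density at $a$ of $X+\theta_iE'+\theta_lE''$. Here $X=\sum_j\theta_jE_j$, and all the $E$'s are independent unit exponentials. The variable $X$ is log-concave, with mean $a$ and variance $\nu$.

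A log-concave density on the line with mean zero and variance one is at most $1$, and has mass at least $1/e$ on each half-line [22, Lemmas 5.4, 5.5]. By Chebyshev's inequality, it has mass above $0.2$ in each of $[-4,-0.1]$ and $[0.1,4]$. Log-concavity then makes it at least $1/20$ on $[-0.1,0.1]$. Because $\theta_iE'+\theta_lE''\le0.1\sqrt\nu$ with probability at least $c$, we conclude that $q_{il}\asymp\nu^{-1/2}$.

With (11), expression (21) has the order of
$$\frac{\theta_i}{a\nu}\sum_j(1-\theta_j)(\nu-\theta_j^2).$$
If $\theta_j<1$, then $\nu\ge\theta_1^2+\theta_j^2\ge2\theta_j^2$. Finally, $\sum_j(1-\theta_j)=n-a$ and $\theta_i/a=1/(a+\omega_i)$. This proves (20).

### B. The Two Alternatives

By Lemma 3, (A) holds for $\nu\ge\nu_0$ if $\nu_0$ is large enough. Let $\nu<\nu_0$, and fix a small $\eta\le1/4$. If $n-a\ge\eta n$, then (5) gives (B).

Otherwise, $\nu\ge a^2/n$ gives $n\le2\nu_0$, and $1-\theta_i\le2\eta\nu_0$ for every $i$. All the $\omega_i$ are therefore uniformly small when $\eta$ is small. By (9) and phase invariance,
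$$m_1^2-m_2=\Sigma_a^{-2}\sum_{i,j}|\mu_i|^2|\mu_j|^2\Big(g_ig_j-\frac{\mathbb E|u_i|^2|u_j|^2}{1+1_{i=j}}\Big).$$
Each bracket is continuous in $\Omega$ by (6), and equals $1/(n^2(n+1))$ at $\Omega=0$. Only finitely many $n$ occur, so an absolute choice of $\eta$ makes all brackets at least $c$. Since $\|\mu\|^2/\Sigma_a\ge b$, (A) follows. ∎

## Appendix C. Proof of Theorem 2

Let $\eta=1-\kappa$ and $\varepsilon=c_2\eta$, where $c_2$ is a small absolute constant. We may assume that $\eta^3\nu$ exceeds a large constant, since otherwise the theorem is trivial. In particular, $\varepsilon\sqrt\nu\ge1$ and $\nu\ge8$.

Put $\xi=-\mathrm it/(1-\mathrm it)$ for real $t$. By (7), the characteristic functions of $\gamma/\Sigma_a$ and $\gamma_{\rm eq}/\Sigma_a$ are $(1-\mathrm it)^{-N}$ times, respectively,
$$\psi(\xi)=\mathcal L[(1+\xi\delta)^{-N}],\qquad \psi_{\rm eq}(\xi)=(1-\xi\tau)^{-N}e^{-N\xi\tau/(1-\xi\tau)} .$$

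### A. Comparison of the Characteristic Functions

Write $x=\sqrt N|\xi|$ and $\zeta=\sqrt N\tau\xi$. Assume that $x\le\varepsilon\sqrt\nu$, and that $\xi$ either has the form above or is any complex number with $|\xi|\le1/2$. We show that both functions equal
$$e^{-\zeta^2/2}+O\Big(\nu^{-1/2}(\eta^{-1}+x^3)\,e^{(1-\eta/2)x^2/2}\Big). \tag{22}$$

For $\psi_{\rm eq}$, note that $|\xi\tau|\le x/\sqrt\nu\le\varepsilon$. Hence $\log\psi_{\rm eq}=-\zeta^2/2+O(x^3/\sqrt\nu)$, and the last term is also $O(\varepsilon x^2)$. Since $|\zeta|^2=\kappa x^2$, (22) follows.

For $\psi$, the integrand in (10) is $e^{aw}$ times a rational function that is $O(|w|^{-2})$ at infinity. It has no pole in $\operatorname{Re}w\ge0$, because there $|\delta(w)|\le1$ and $\operatorname{Re}\Sigma(z)>0$. We may thus integrate along $w=\mathrm iy/\sqrt\nu$, $y\in\mathbb R$. On this line, $|\delta|\le\min\{|w|,1\}$ and
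$$|e^\Phi|=\prod_i(1+\theta_i^2|w|^2)^{-1/2}\le(1+|w|^2)^{-\nu/2}.$$

*The part $|w|\le16\varepsilon$.* By (12),
$$\Phi-N\log(1+\xi\delta)=-\frac{y^2}2+\mathrm i\zeta y+O\Big(\frac{(x+|y|)y^2}{\sqrt\nu}\Big),\qquad A_0-\frac{N\xi A_1}{1+\xi\delta}=A_0(0)+O(x+|y|).$$
The first error is also $O(\varepsilon y^2)$. As a function of $y$, the integrand therefore differs from
$$\frac{A_0(0)}{2\pi\sqrt\nu}\,e^{-y^2/2+\mathrm i\zeta y} \tag{23}$$
by at most $C\nu^{-1/2}(1+x+|y|)^3e^{-(1-C\varepsilon)y^2/2+\tau x|y|}$. For small $c_2$, we have $\kappa/(1-C\varepsilon)\le1-\eta/2$. The integral of this difference is then within the error in (22).

*The part $|w|>16\varepsilon$.* We claim that $|1+\xi\delta|^{-N}$ and $|1+\xi\delta|^{-N-1}$ are at most $2(1+|w|^2)^{\nu/4}$.

If $|\xi\delta|\le1/2$, this follows from $N|\xi|\le\varepsilon\nu$ and
$$2N|\xi\delta|\le2\varepsilon\nu\min\{|w|,1\}\le\tfrac\nu4\log(1+|w|^2).$$
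Otherwise $|\xi|>1/2$ and $|w|>1/2$. Then $N\le4\varepsilon^2\nu$, and $\xi$ comes from a real $t$. Since $\operatorname{Re}(1+\delta)\ge(1+|w|^2)^{-1}$,
$$|1+\xi\delta|^{-1}=\frac{|1-\mathrm it|}{|1-\mathrm it(1+\delta)|}\le2(1+|w|^2)\le(1+|w|^2)^5,$$
and the claim again follows.

Also $|A_0|+N|\xi||A_1|\le C\sqrt\nu$. This part of the integral is therefore at most $Ce^{-c\varepsilon^2\nu}\le C/(\eta\sqrt\nu)$. The same holds for the corresponding part of (23), where $x\le|y|/16$.

Integrating (23) over the whole line gives $A_0(0)(2\pi\nu)^{-1/2}e^{-\zeta^2/2}$. The identity $\psi(0)=1$ shows that the prefactor is $1+O(1/(\eta\sqrt\nu))$. This proves (22).

Finally, $\psi-\psi_{\rm eq}$ is analytic on the disc $x\le1/2$ and vanishes at its center. Schwarz's lemma on that disc improves (22) to
$$|\psi-\psi_{\rm eq}|\le C\nu^{-1/2}(x/\eta+x^3)\,e^{(1-\eta/2)x^2/2}. \tag{24}$$

### B. Inversion

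Esseen's inequality [23, Sec. XVI.3] states that
$$d_K\le\frac1\pi\int_{-T}^T\frac{|\varphi_1(t)-\varphi_2(t)|}{|t|}\,dt+\frac{24\,p_{\max}}{\pi T},$$
where $\varphi_1,\varphi_2$ are the characteristic functions and $p_{\max}$ bounds one of the densities. Take $T=\varepsilon\sqrt{\nu/N}$, so that (24) applies for $|t|\le T$.

The variable $\gamma_{\rm eq}/\Sigma_a$ has variance $N\eta$. Its density is log-concave, since the Bessel factor ${}_0F_1(N;\cdot)$ is a product of linear factors with negative zeros. Hence $p_{\max}\le(N\eta)^{-1/2}$ by [22], and the second term is at most $C\eta^{-3/2}\nu^{-1/2}$.

In the first term, change variables for $t>0$:
$$|1-\mathrm it|^{-N}\,\frac{dt}t=\Big(1-\frac{x^2}N\Big)^{N/2-1}\frac{dx}x,\qquad 0<x<\sqrt N .$$
For $N\ge2$, the factor on the right is at most $e^{1-x^2/2}$. By (24), the first term is at most
$$C\nu^{-1/2}\int_0^\infty(\eta^{-1}+x^2)\,e^{-\eta x^2/4}\,dx\le C\eta^{-3/2}\nu^{-1/2}.$$
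For $N=1$, the factor $(1-x^2)^{-1/2}$ is integrable on $(0,1)$, and the same bound holds. ∎

## Appendix D. Proof of Theorem 3

### A. Hermite Expansion of the Likelihood Ratio

After an invertible change of transmit coordinates, $\widehat R=I$. The law of $W$ depends on $H_d$ only through $H_d^HH_d$. We may therefore take
$$H=\sqrt n\,UB^{1/2}+Z(I-B)^{1/2},$$
where $U$ is now an independent $n\times N_T$ Haar matrix with orthonormal columns.

Let $L$ be the density of $H$ relative to the standard Gaussian law. It is square-integrable, and by unitary invariance it is a function of $W$. Thus $d_{TV}(W,\widehat W)=\|L-1\|_1/2$, with norms taken under the Gaussian law.

The generating function of the complex Hermite coefficients of $L$ is
$$\Psi(S,T)=\mathbb E\,e^{\operatorname{tr}(S^HH+H^HT-S^HT)}=e^{-\operatorname{tr}X}\,{}_0F_1(n;nX),\qquad X=B^{1/2}S^HTB^{1/2}.$$
Here we used the Haar integral and the series of [24]:
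$${}_0F_1(n;X)=\sum_k\frac1{k!}\sum_{\alpha\vdash k}\frac{\operatorname{tr}(\Pi_\alpha X^{\otimes k})}{(n)_\alpha},\qquad (n)_\alpha=\prod_{(i,j)\in\alpha}(n+j-i).$$
The operators $\Pi_\alpha$ are the isotypic projections for permutations of the factors of $(\mathbb C^{N_T})^{\otimes k}$. Only partitions with at most $N_T$ rows occur.

Let $\Psi_k$ be the part of degree $k$ in $X$, and $L_k$ the corresponding Hermite component of $L$. Orthogonality of Hermite polynomials gives $\|L_k\|_2^2=\mathbb E|\Psi_k(S,T)|^2$, for independent standard Gaussian matrices $S,T$.

### B. Bounds on the Coefficients

For $D\subseteq[k]=\{1,\dots,k\}$, put $O_D=\sum_\pi n^{\mathrm{cyc}(\pi)}\pi$, where the sum is over permutations of $D$. By Jucys's identity [19], its eigenvalues are the numbers $(n)_\alpha$, $\alpha\vdash|D|$. For $k\in D$, it factors into commuting terms:
$$O_D=\Big(n+\sum_{j\in D\setminus k}(j\,k)\Big)O_{D\setminus k}.$$
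Define
$$V_D=n^{|D|}O_D^{-1},\qquad \mathcal M_A=\sum_{D\subseteq A}(-1)^{|A|-|D|}V_D .$$
Multiplying the two series in $\Psi$ gives $\Psi_k=\operatorname{tr}(\mathcal M_{[k]}X^{\otimes k})/k!$. Let $\rho_k$ be the operator norm of $\mathcal M_{[k]}$. Then $\rho_0=1$ and $\rho_1=0$.

The factorization says that $V_D-V_{D\setminus k}=-n^{-1}\sum_{j\in D\setminus k}(j\,k)V_D$. Summing over $D\ni k$ with signs gives
$$\mathcal M_{[k]}=-\frac1n\sum_{j<k}(j\,k)\big(\mathcal M_{[k]}+\mathcal M_{[k]\setminus j}+\mathcal M_{[k]\setminus k}+\mathcal M_{[k]\setminus\{j,k\}}\big).$$
For $2\le k\le n/2$, it follows that $\rho_k\le(2k/n)(2\rho_{k-1}+\rho_{k-2})$. Induction yields $\rho_k\le(16k/n)^{k/2}$ in this range.

For larger $k$, a column of length $l$ contributes at least $n!/(n-l)!\ge(n/e)^l$ to $(n)_\alpha$. Thus $V_D$ has operator norm at most $e^{|D|}$, and $\rho_k\le(1+e)^k$.

The operator $\mathcal M_{[k]}$ commutes with permutations and with $(B^{1/2})^{\otimes k}$. Wick's formula in $T$ therefore gives
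$$\|L_k\|_2^2=\frac1{k!}\,\mathbb E\big\|\mathcal M_{[k]}(BS^H)^{\otimes k}\big\|^2\le\frac{\rho_k^2}{k!}\,\mathbb E\|SB\|^{2k}\le\frac{\rho_k^2\,(n)_k}{k!}(\operatorname{tr}B^2)^k. \tag{25}$$
The last step is Minkowski's inequality, since $\|SB\|^2$ is a combination of $\mathcal G(n,1)$ variables with total weight $\operatorname{tr}B^2$.

Using $(n)_k/k!\le(e(n+k)/k)^k$ in both ranges of $k$, we conclude that
$$L_1=0,\qquad \|L_k\|_2^2\le(113\operatorname{tr}B^2)^k. \tag{26}$$
Summing over $k\ge2$ proves the upper bound when $\operatorname{tr}B^2$ is small. Otherwise the upper bound is trivial.

### C. The Lower Bound

The eigenvalues of $\mathcal M_{[2]}$ are $-1/(n+1)$ and, if $N_T\ge2$, $1/(n-1)$. The equality in (25) gives
$$\|L_2\|_2^2\ge\frac{(n\operatorname{tr}B^2)^2}{2(n+1)^2}\ge\frac{(\operatorname{tr}B^2)^2}8 .$$
Since $L_2$ is a polynomial of degree four, Gaussian hypercontractivity [25, Ch. 5] gives $\|L_2\|_4\le9\|L_2\|_2$. By Hölder's inequality, $\|L_2\|_1\ge\|L_2\|_2/81$. With (26), for small $\operatorname{tr}B^2$,
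$$\|L-1\|_1\ge c\operatorname{tr}B^2-C(\operatorname{tr}B^2)^{3/2}.$$

For larger $\operatorname{tr}B^2$, apply the kernel $H\mapsto\sqrt s\,H+\sqrt{1-s}\,Z'$, where $Z'$ is an independent standard Gaussian matrix. It preserves the standard Gaussian law, replaces $B$ by $sB$, and cannot increase $d_{TV}$. Choosing $s$ so that $s^2\operatorname{tr}B^2$ is a small absolute constant completes the proof. ∎
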